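\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\CC}{\operatorname{CC}}

\title[The characteristic cycle of the theta divisor]
{On the characteristic cycle of the theta divisor of a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective complex curve of genus $g$. The line
bundles of degree $g-1$ which admit a nonzero section form the theta divisor
$\Theta\subset\Pic^{g-1}(X)$. Bressler and Brylinski \cite[Theorem 3.3.1]{BB}
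proved that, if $X$ is not hyperelliptic, the characteristic cycle of the
intersection complex of $\Theta$ is irreducible. They use Martens' bound
\cite{Ma} for the dimensions of the Brill--Noether loci twice. It first shows
that the Abel--Jacobi map is small, which identifies the intersection complex
with a direct image. It then bounds, stratum by stratum, the set given by
Kashiwara's estimate for that direct image. Martens' bound is in turn proved
from the tangent spaces of the Brill--Noether loci and the equality case of
Clifford's theorem \cite[IV.5]{ACGH}; see \cite{Gi} for a variant.

Weissauer \cite[Theorem 3]{We} gave another proof for the generic curve, by
comparing an Euler characteristic with the degree of the Gauss map. Kr\"amer
\cite{Kr} computed the non-negligible part of the characteristic cycles of all
Brill--Noether sheaves, using Tannakian methods and the monodromy of the Gauss
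map.

Here we give a short proof for every non-hyperelliptic curve (Theorem
\ref{thm:main}). As in \cite{BB}, we use Kashiwara's estimate and the lower
bound for the dimension of a component of a characteristic variety. But we
need no Brill--Noether theory, no Clifford or Riemann singularity theorem, no
monodromy, and neither small maps nor the decomposition theorem.

In Section \ref{section:curves} we replace the count over the strata of
$\Theta$ by a projection to the space of holomorphic $1$-forms. The projection
has finite fibers away from $0$, because a form has finitely many zeros. An
extra component of the characteristic variety would therefore force a general
form to have $g-1$ linearly dependent zeros, and we exclude this by
differentiating one family of forms. In Section \ref{section:cc} we deduce the
theorem. For this it is enough that the intersection module be a composition
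factor of the direct image, and that is seen on an open set.

The projection is the Gauss map, whose description by canonical divisors goes
back to Andreotti \cite{An}; it is also the main tool of \cite{We} and
\cite{Kr}. The independence of the zeros of a general form is a case of the
classical general position theorem, usually obtained from uniform position
and the trisecant lemma \cite[III.1]{ACGH}. We prove it from scratch, by a
higher order variation on the familiar infinitesimal proof of the trisecant
lemma (compare \cite[IV.3]{Ha} and \cite{KKT}).

\section{Holomorphic forms and the Abel--Jacobi map}\label{section:curves}

Throughout, $X$ is not hyperelliptic and $g\geq3$. (For $g\leq 2$ the divisor
$\Theta$ has no singular points and there is nothing to prove.)

\subsection{Independent points}
Put $V=H^0(X,\Omega^1_X)$. For an effective divisor $D$ let $V(-D)\subset V$
be the space of forms vanishing on $D$, and write
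$h^0(D)=\dim H^0(X,\cO_X(D))$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
\dim V(-D)=g-1-\deg D+h^0(D).
\end{equation}
Distinct points $p_1,\dots,p_k$ are \emph{independent} if they impose
independent linear conditions on $V$, that is, if $h^0(p_1+\dots+p_k)=1$.
Since $X$ is not hyperelliptic, any two distinct points are independent.

\subsection{The Abel--Jacobi map}
Let $P=\Pic^{g-1}(X)$, so that $T^*P=P\times V$, and let $S$ be the
$(g-1)$-st symmetric power of $X$. The map $\phi:S\to P$,
$D\mapsto\cO_X(D)$, has image $\Theta$, and its fibers are complete linear
systems. We recall its differential \cite[IV.1]{ACGH}.

\begin{lemma}\label{lemma:diff}
A covector $\omega\in V$ satisfies $\omega\circ d\phi_D=0$ if and only if
$\omega\in V(-D)$.
\end{lemma}

\begin{proof}
The pullback of $\omega$ to $S$ is the sum of its values at the points of the
divisor. Let $p$ have multiplicity $n$ in $D$, and write
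$\omega=\sum_{j\geq1}a_jz^{j-1}dz$ in a coordinate centered at $p$. The $n$
points near $p$ contribute $\sum_j a_j\,ds_j/j$, where $s_j$ is the $j$-th
power sum of their coordinates. Now $s_1,\dots,s_n$ are coordinates on the
corresponding local factor of $S$, and $ds_j$ vanishes at the origin for
$j>n$. So the contribution vanishes at $D$ exactly when $a_1=\dots=a_n=0$.
\end{proof}

\subsection{The zeros of a general form}
Consider the closed subvarieties
\[
Z=\{(D,\omega)\in S\times V\mid \omega\in V(-D)\},\qquad
B=\{(D,\omega)\in Z\mid h^0(D)\geq2\}.
\]

\begin{prop}\label{prop:key}
$\dim B<g$.
\end{prop}

\begin{proof}
Suppose not. The fibers of $B\to V$ over nonzero forms are finite, and the
fiber over $0$ has dimension at most $g-1$. Hence the image of $B$ contains a
dense Zariski open subset of $V$. By Bertini's theorem it contains a small
ball $U$ of forms $\omega$ with simple zeros. These zeros $p_i=p_i(\omega)$
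vary holomorphically in disjoint coordinate discs. We regard each $p_i$ as a
function on $U$, and on each disc we write a form $\eta$ as $\eta(z)\,dz$.
We shall freely replace $U$ by a smaller ball.

Every $\omega\in U$ has $g-1$ dependent zeros, and dependence is a closed
analytic condition. So some fixed set of $g-1$ of the $p_i$ is dependent
throughout $U$. Take a minimal subset with this property, say
$p_1,\dots,p_k$. Then
\[
3\leq k<g,
\]
and after shrinking $U$ any $k-1$ of these points are independent for all
$\omega\in U$. Thus the functionals $\eta\mapsto\eta(p_i)$, $1\leq i\leq k$,
satisfy exactly one linear relation up to scale, and none of its coefficients
is zero. In particular:
\begin{equation}\label{eq:dep}
\text{a form vanishing at $k-1$ of the points $p_1,\dots,p_k$ vanishes at all.}
\end{equation}

Ask for a form with a multiple zero at one of the $k$ points and zeros at
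$k-2$ others. These are $k<g$ linear equations depending holomorphically on
$\omega$, so on a smaller ball they have a nowhere zero holomorphic solution
$\xi:U\to V$. By \eqref{eq:dep}, $\xi_\omega$ vanishes at all $k$ points.
Shrink $U$ so that its order $m_i$ at $p_i$ is constant. On the $i$-th disc
\[
\xi_\omega(z)=(z-p_i)^{m_i}u_i(\omega,z),\qquad u_i(\omega,p_i)\neq0,
\]
with $u_i$ holomorphic. Renumber the points so that $m=m_1\geq1$ is the
smallest of these orders and $m_2\geq2$ is the largest.

Differentiating $\omega(p_i(\omega))=0$ in the direction $\eta\in V$ gives
$dp_i(\eta)=-\eta(p_i)/\omega'(p_i)$. Hence $dp_2,\dots,dp_k$ are independent,
and $dp_1=\sum_{i=2}^k c_i\,dp_i$ with all $c_i$ nowhere zero. Complete
$p_2,\dots,p_k$ to local coordinates on $U$ and put
$\partial_i=\partial/\partial p_i$, so that $\partial_ip_1=c_i$. Set
\[
\zeta=\partial_2\,\partial_3^{\,m-1}\xi ,
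\]
which is again a family of elements of $V$. Each $\partial_j$ lowers the power
of $z-p_i$ dividing a function by at most one, and does not lower it if
$\partial_jp_i=0$. So $\zeta_\omega$ vanishes to order at least $m_2-1$ at
$p_2$, at least $m_3-m+1$ at $p_3$, and at least $m_i$ at $p_i$ for
$3<i\leq k$. All these numbers are positive. At $p_1$, however, the Leibniz
rule gives
\[
\zeta_\omega(p_1)=(-1)^m\,m!\;c_2\,c_3^{m-1}\,u_1(\omega,p_1)\neq0 .
\]
This contradicts \eqref{eq:dep}.
\end{proof}

\section{The characteristic cycle of the intersection complex}
\label{section:cc}

\subsection{Holonomic modules}
Let $Y$ be a smooth complex variety. A holonomic $\cD_Y$-module $M$ has a
characteristic cycle $\CC(M)$, whose support is the characteristic variety
$\Ch(M)\subset T^*Y$. The module $M$ has finite length, and $\Ch(M)$ contains
the characteristic variety of each composition factor. For a smooth closed
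subvariety $i:Y'\hookrightarrow Y$ which is connected, the module
$i_+\cO_{Y'}$ is simple and its cycle is $T^*_{Y'}Y$. These basic facts are in
\cite[Chapters 1--3]{HTT}. We also use the following two general theorems.

\begin{enumerate}
\item[(a)] Every irreducible component of $\Ch(M)$ has dimension $\dim Y$.
This comes from the involutivity theorem of Sato--Kawai--Kashiwara and Gabber;
see \cite[\S2.3]{HTT}.
\item[(b)] If $f:Y'\to Y$ is a morphism of smooth projective varieties, then
$H^0f_+\cO_{Y'}$ is holonomic, and its characteristic variety lies in
\[
\{(f(y),\omega)\in T^*Y\mid y\in Y',\ \omega\circ df_y=0\}.
\]
This is Kashiwara's estimate \cite[Theorem 4.2]{Ka}.
\end{enumerate}

\subsection{The conormal variety of $\Theta$}
Let $\Theta^{reg}$ be the smooth locus of $\Theta$. Denote by $\cL$ the simple
regular holonomic $\cD_P$-module which, away from the singular points of
$\Theta$, is the direct image of $\cO_{\Theta^{reg}}$. Its de Rham complex is
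the intersection complex of $\Theta$.

\begin{thm}[Bressler--Brylinski]\label{thm:main}
For every non-hyperelliptic smooth connected projective complex curve $X$,
\[
\CC(\cL)=\overline{T^*_{\Theta^{reg}}P}.
\]
\end{thm}

\begin{proof}
Let $j:P^\circ\hookrightarrow P$ be the open set of line bundles with
$h^0\leq1$. Over $P^\circ$ the map $\phi$ is proper and injective. It is also
an immersion there, by Lemma \ref{lemma:diff}, since \eqref{eq:RR} gives
$\dim V(-D)=1$ when $h^0(D)=1$. So it is a closed embedding, and its image
$\Theta^\circ=\Theta\cap P^\circ$ is smooth. As $g-1$ general points are
independent, $\Theta^\circ$ is dense in the irreducible variety $\Theta$.
Consequently $M=H^0\phi_+\cO_S$ and $\cL$ have the same restriction to
$P^\circ$, a simple module with cycle $T^*_{\Theta^\circ}P^\circ$.

Restriction is exact, so some composition factor $N$ of $M$ has
$j^*N\simeq j^*\cL$. Being simple, $N$ and $\cL$ both embed in $j_*j^*\cL$.
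Their images agree over $P^\circ$, so they have nonzero intersection, and hence
they coincide. Thus $\cL$ is a composition factor of $M$, and (b) together with
Lemma \ref{lemma:diff} gives
\[
\Ch(\cL)\subset\Ch(M)\subset(\phi\times\mathrm{id})(Z).
\]
The part of $\Ch(\cL)$ over $P\setminus P^\circ$ therefore lies in
$(\phi\times\mathrm{id})(B)$, which has dimension less than $g$ by Proposition
\ref{prop:key}. By (a) it contains no component of $\Ch(\cL)$. Hence
$\CC(\cL)$ is the closure of its restriction $T^*_{\Theta^\circ}P^\circ$.
\end{proof}

The description of the fibers of the conormal variety given in \cite{BB} also
follows. The variety $Z$ is locally defined by $g-1$ equations in $S\times V$,
so its components have dimension at least $g$ and none lies in $B$. Thus
$Z\setminus B$ is dense in $Z$. It maps onto $T^*_{\Theta^\circ}P^\circ$ under
the proper map $\phi\times\mathrm{id}$, so
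$\Ch(\cL)=(\phi\times\mathrm{id})(Z)$. The fiber over $L\in\Theta$ is
$\bigcup_{D\in|L|}V(-D)$.

\begin{remark}
The bound of Martens used in \cite{BB} is now a consequence. Over a line bundle
with $h^0=r+1\geq2$, the fiber of $B\to P$ has dimension $r+(r+1)$. By
Proposition \ref{prop:key} such line bundles form a locus of dimension at most
$g-2r-2$. In other words, $\phi:S\to\Theta$ is small.
\end{remark}

\begin{remark}
The standing assumption that $X$ is not hyperelliptic, made also in
\cite[\S3]{BB}, enters only through the inequality $k\geq3$. It cannot be
dropped. For a hyperelliptic curve of genus $3$, the surface $\Theta$ has an
ordinary double point, so its intersection complex is a shifted constant
sheaf. The Milnor fiber of a general linear function at that point is an
annulus. Hence the vanishing cycles are nonzero, and the cotangent space at
that point is a second component of $\Ch(\cL)$.
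\end{remark}

\end{document}
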